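\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Simple modules in wild blocks lie near the end\\ of their Auslander--Reiten components}
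\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the distance of a simple module in a wild block of a finite
group from the end of its Auslander--Reiten component is bounded by an
absolute constant. In characteristic two, we reduce the question whether it
always lies at the end to the sporadic groups and a few triple covers.
The main tool is a tree of Cartan invariants equal to two, which is attached
to every simple module not lying at the end.
\end{abstract}

\maketitle

\section{Introduction}

Kawata~\cite{Kaw} raised the problem of locating the simple modules of a wild
block in its stable Auslander--Reiten quiver; see also Question~A
of~\cite{KL}. By a theorem of Erdmann, all components have tree class
$A_\infty$. So a non-projective indecomposable module has a
\emph{quasi-length}, the number of its row counted from the end. A simple module with
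projective cover $P$ has quasi-length one precisely when the \emph{heart}
$\Rad(P)/\Soc(P)$ is indecomposable.

This is known to be the case for $p$-solvable groups~\cite{Kaw}, for groups of Lie type in
defining characteristic~\cite{KMU01,KM}, for principal blocks with abelian
defect groups when $p\le3$~\cite{KMU00,KL}, and for symmetric and alternating groups and their covers when the
defect is at least three~\cite{BU}. It is not always the case: $F_4(2)$ for $p=5$ and
$2.Ru$ for $p=3$ have simple modules of quasi-length two~\cite[\S4]{KMU01}.
In blocks with cyclic defect groups, simple modules can be arbitrarily far from both ends of their
component. As far as we know, it has remained open whether they can be arbitrarily far from the end in wild blocks.
We show that they cannot.

\begin{theorem}\label{th:bound}
There is a constant $n_0$, independent of the group and of the characteristic, such
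that every simple module in a wild block of a finite group has quasi-length
at most $n_0$. If the heart of its projective cover is decomposable, then one
of the two summands has composition length less than $n_0$.
\end{theorem}

In characteristic two we can say much more.

\begin{theorem}\label{th:two}
Suppose that a wild $2$-block $B$ of a finite group $G$ has a simple module
which does not lie at the end of its component. Then the same is true of a wild
$2$-block of a group $L$ such that $L/Z(L)$ is involved in $G$ and one
of the following holds:
\begin{enumerate}[\rm (1)]
\item $L$ is a sporadic simple group or a triple cover of one.
\item $L$ is a triple cover of $\mathrm{PSU}_4(3)$, $G_2(3)$ or $\Omega_7(3)$.
\end{enumerate}
If $B$ is the principal block, then $G$ has a sporadic composition factor.
\end{theorem}

We have not examined the finitely many groups in this list, so the question whether
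simple modules in wild $2$-blocks always lie at the end is reduced here, but
not completely answered. Nor do we know whether one can take $n_0=2$. Both theorems use the
classification of finite simple groups.

A related method is that of Benson and Sambale~\cite{BS}. They exclude
Cartan matrices by showing that small Cartan invariants split the heart of a
projective module, and then following the action of $\Omega$ on the resulting part of the
quiver. Our argument runs in the opposite direction. Regarding $\Omega$ as
half of the translation, we pass from a split heart to small Cartan invariants,
and it is these that we then exclude. The following theorem is proved in Section~\ref{se:Cartan}.

\begin{theorem}\label{th:tree}
Let $S$ be a simple module of quasi-length $n\ge2$ in a wild block $B$. Then the
components of $S$ and $\Omega S$ contain $n-1$ further pairwise non-isomorphic simple modules $T$ with
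the following properties.
\begin{enumerate}[\rm (1)]
\item The Cartan invariant $c_{T,T}$ is $2$, so the projective cover of $T$ has
character $\chi+\chi'$ with $\chi$, $\chi'$ irreducible.
\item The pairs $\{\chi,\chi'\}$ are the edges of a tree on a set $\cX$ of $n$
irreducible characters of $B$.
\end{enumerate}
Moreover, the heart of the projective cover of $S$ has a non-zero summand of length at most $n-1$.
\end{theorem}

When $n\ge2$ is minimal, this follows from Theorem~1.5 of Kawata~\cite{Kaw}, together with~\cite[\S2]{KL} for the last
statement, and the tree is a star. That case does not suffice for Theorem~\ref{th:bound}, since a
large tree may contain only small stars. Section~\ref{se:normal} reduces the problem to
quasi-simple groups, which had been done for principal blocks with abelian defect groups
in~\cite{KMU00,KL}. The remaining sections use the vanishing of projective
characters on $p$-singular elements. This idea was used to bound Cartan invariants from below by
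Bessenrodt and Uno~\cite{BU} for symmetric groups, and by L\"ubeck and
Malle~\cite{LM} for the trivial module of classical groups.

\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p$ and $G$ a finite
group. A block of $kG$ is wild if its defect groups are not cyclic,
dihedral (including Klein four), semidihedral or generalised quaternion. In
the last three cases it is tame. We write $P_S$ for the projective cover of a
simple module $S$. The almost split sequence starting at $\Omega S$ has
middle term the direct sum of $P_S$ and its heart. We need the following known results.

\begin{theorem}\label{th:Erdmann}
Every stable Auslander--Reiten component of a wild block has tree class $A_\infty$.
\end{theorem}
\begin{proof}
See Erdmann~\cite[Theorem~1]{Erd95}.
\end{proof}

\begin{theorem}\label{th:known}
All simple modules of a wild block $B$ have quasi-length one in each of the following cases:
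\begin{enumerate}[\rm (1)]
\item $G$ is a quasi-simple group $\bG^F$, with $\bG$ simple and simply connected in
characteristic $p$, or a simple group of Lie type in characteristic $p$
(including the Tits group).
\item $p=2$ and $G$ is an alternating group.
\item $p=2$, and $B$ is the principal block and has abelian defect groups.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) see \cite{KMU01} and \cite[\S2]{KM}. Part (2) is contained in \cite[\S5]{BU}, as
a wild $2$-block has defect at least three. Part (3) is \cite[Theorem~5]{KMU00}.
\end{proof}

\begin{theorem}\label{th:vertex}
Let $R$ be a vertex of a simple module in a block $B$. Then $B$ has a defect group
$D$ with $C_D(R)\le R\le D$. If $R$ is cyclic, then so is $D$.
\end{theorem}
\begin{proof}
These are theorems of Kn\"orr~\cite{Kn} and Erdmann~\cite{Erd77}, respectively.
\end{proof}

\begin{theorem}\label{th:tame}
All Cartan invariants of a tame block are positive.
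\end{theorem}
\begin{proof}
This can be read off from \cite{Erd90}, or from the list in \cite[Theorem~2.2]{BS}.
\end{proof}

\section{Cartan invariants}\label{se:Cartan}

In this section, $S$ is as in Theorem~\ref{th:tree}, and we work in the
stable category, whose shift is $\Omega^{-1}$. Let
$M(0,1)\to M(0,3)\to\cdots$ be the sectional path which starts at the end of the
component and passes through $S=M(0,2n-1)$. An \emph{arc} is a pair of integers $x<y$ with
$y-x$ odd. (Non-crossing arcs of this kind are familiar from Riedtmann's work on
self-injective algebras of type $A_n$ \cite{Rie}.) We put
\[ M(x,y)=\Omega^{-x}M(0,y-x),\qquad M(y+1,y)=0. \]
The module $M(x,y)$ has quasi-length $(y-x+1)/2$. Since the translation is $\Omega^2$, the almost split
triangles are
\begin{equation}\label{eq:AR}
M(x,y)\to M(x,y+2)\oplus M(x+2,y)\to M(x+2,y+2)\to M(x+1,y+1).
\end{equation}
Working from left to right, we fix irreducible maps for all $x\ge0$ so that these triangles
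are distinguished. Each mesh is then a homotopy cartesian square. By pasting such squares, we
obtain for arcs $(x,y)$ and $(x,z)$ with $y<z$ a triangle
\begin{equation}\label{eq:tri}
M(x,y)\to M(x,z)\to M(y+1,z)\to M(x+1,y+1),
\end{equation}
in which the first two maps are composites of the chosen irreducible maps. All
terms are indecomposable and non-zero, so \emph{no map in \eqref{eq:tri} is zero}.

\begin{lemma}\label{le:kill}
Let $U$ be indecomposable, and let $U\to M(x,x+1)$ be a non-zero map whose
composite with $M(x,x+1)\to M(x,z)$ is zero. Then $U\cong M(x+1,y')$ for some $y'<z$.
\end{lemma}
\begin{proof}
Choose $y$ maximal such that the composite $U\to M(x,y)$ is non-zero, so
that $y\le z-2$. This map is killed by $M(x,y)\to M(x,y+2)$. It is also killed by
$M(x,y)\to M(x+2,y)$, by \eqref{eq:tri}. So it factors through the map
$M(x+1,y+1)\to M(x,y)$ obtained by rotating \eqref{eq:AR}. The latter kills every
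map which is not a split epimorphism. Hence $U\cong M(x+1,y+1)$.
\end{proof}

\begin{lemma}\label{le:tile}
If $M(a,b)$ is simple, then there are integers $a=c_0<c_1<\dots<c_r=b-1$ such that each
$M(c_{i-1}+1,c_i)$ is simple.
\end{lemma}
\begin{proof}
Suppose that $c_0,\dots,c_i$ have been found, and that $c=c_i<b-1$. For $j\le i$,
rotating \eqref{eq:tri} gives a triangle
\begin{equation}\label{eq:step}
M(c_{j-1},b)\to M(c_j,b)\to M(c_{j-1}+1,c_j)\to \Omega^{-1}M(c_{j-1},b).
\end{equation}
Its third term is simple and its second map is not a split epimorphism. So any map from a
simple module to $M(c_j,b)$ lifts to $M(c_{j-1},b)$. It follows that any non-zero map from
a simple module to $M(c,b)$ is an isomorphism onto $M(a,b)$ followed by
$M(a,b)\to M(c,b)$. Such a map is not killed by $M(c,b)\to M(c+2,b)$, because
$M(a,b)\to M(c+2,b)$ occurs in a triangle \eqref{eq:tri}.

Now let $U$ be a simple submodule of $M(c,c+1)$. The inclusion is non-zero in the stable
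category. Its composite with $M(c,c+1)\to M(c,b)$ is killed by $M(c,b)\to M(c+2,b)$, and is therefore zero.
By Lemma~\ref{le:kill}, $U\cong M(c+1,c_{i+1})$ with $c_{i+1}\le b-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
Call the arcs $(c_{i-1}+1,c_i)$ of Lemma~\ref{le:tile} the \emph{children} of $(a,b)$.
Starting from $(0,2n-1)$ and repeatedly taking children, we obtain $n-1$
\emph{descendants}, whose endpoints are $1,\dots,2n-2$. The corresponding
modules are simple, and their quasi-lengths are less than $n$.

We first show that they are pairwise non-isomorphic. If not, then $\Omega^m$ fixes one
of them for some $0<m<2n-1$. It then fixes all the $M(x,y)$, as it preserves arrows
and quasi-lengths. So $S\cong M(m,m+2n-1)$. But $m$ is an endpoint of a descendant $T$. If
$T=M(m,y)$, then \eqref{eq:tri} gives a non-zero map $T\to S$. If $T=M(x,m)$, then applying $\Omega$
to the last map of \eqref{eq:tri}, with $y=m$ and $z=m+2n$, gives a non-zero map $S\to T$.
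Both are impossible, since $S$ and $T$ are non-isomorphic simple modules.

A triangle $X\to Y\to Z\to\Omega^{-1}X$ of modules without projective summands comes from an exact
sequence $0\to X\to Y\oplus Q\to Z\to0$ with $Q$ projective. So the composition factors of $Y$, with multiplicities,
are among those of $X\oplus Z$. In particular, by \eqref{eq:tri}, if an arc is
made up of consecutive children of some arc, then the composition factors of its module
are among these children. This applies to the summand $M(1,2n-2)$ of the heart of $P_S$, and
proves the last statement of the theorem.

Let $T=M(x,y)$ be a descendant, and a child of $(a,b)$. By \eqref{eq:AR}, the heart of $P_T$ is
\[ M(x+1,y-1)\oplus M(x-1,y+1). \]
The composition factors of the first summand are children of $T$. For the second,
\eqref{eq:tri} gives triangles beginning
\begin{gather*}
M(a,b)\to M(x-1,b)\to M(a+1,x-1),\\
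M(y+1,b-1)\to M(x-1,y+1)\to M(x-1,b),
\end{gather*}
where $M(a+1,x-1)$ and $M(y+1,b-1)$ may be zero. So its composition factors are among $M(a,b)$
and the children of $(a,b)$ other than $T$. Thus $T$ does not occur in the heart,
and $c_{T,T}=2$.

Consecutive children extend each other by \eqref{eq:tri}, and the first child of an arc extends its parent
by \eqref{eq:step}. Two descendants which extend each other have a non-zero Cartan invariant, so their projective characters have a
common constituent. Hence the graph in (2) is connected. An even cycle would contradict the linear independence of the
projective indecomposable characters. An odd cycle would give an irreducible character
of $B$ vanishing on all $p$-singular elements, and $B$ would have defect zero. So the graph is a tree.
\end{proof}

Taking alternating sums along paths in the tree, we see that
\begin{equation}\label{eq:pm}
\text{for $\chi,\chi'\in\cX$, one of $\chi\pm\chi'$ is an integer combination of projective characters.}
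\end{equation}

\section{Normal subgroups}\label{se:normal}

Let $N$ be a normal subgroup of $G$, and let $Y$ be a non-projective indecomposable $kN$-module with stabiliser
$I$. For a $kG$-module $X$, let $\mu_Y(X)$ be the multiplicity module, that is, $\Hom_{kN}(Y,X)$ modulo the maps which are not split
monomorphisms. It is a module for a twisted group algebra of $I/N$. We say that an
indecomposable module $X$ is \emph{tight over} $Y$ if $\mu_Y(X)$ is simple and
projective. The next lemma is in the spirit of Uno~\cite{Uno}.

\begin{lemma}\label{le:tight}
Let $X$ be tight over $Y$. Then $X$ is relatively $N$-projective. If $X$ and $Y$ lie in wild
blocks, then every module in the components of $X$ and $\Omega X$ is tight over a module of
the same quasi-length, which lies in the block of $Y$.
\end{lemma}
\begin{proof}
The algebra $\End_k(\mu_Y(X))$ is a direct factor of $\End_{kN}(X)$ modulo its radical.
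As $\mu_Y(X)$ is projective, there is $f\in\End_{kN}(X)$ such that
$\Tr_N^G(f)$ is the identity on this factor. So $\Tr_N^G(f)$ is not nilpotent, and hence
is invertible. Thus $X$ is relatively $N$-projective, and $X{\downarrow}_N$ is a sum of conjugates of $Y$.

Under Tate duality, the connecting map of the almost split triangle ending in $X$ corresponds to the
residue map $\End_{kG}(X)\to k$, and restriction is adjoint to transfer. So the restriction of the
connecting map to $N$ corresponds to the residue map composed with $\Tr_N^G$. This linear
form on $\End_{kN}(X)$ is non-zero and $G$-invariant, and vanishes on the radical. By Schur's lemma, it is a
non-zero multiple of the trace on each factor $\End_k(\mu_{Y^g}(X))$. Therefore the
triangle restricts to a direct sum of almost split triangles.

Now assume that both blocks are wild. Let $E$ be the middle term of the triangle, and let
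$Y'\to Y$ be an arrow in the stable quiver of $kN$. In a component of tree class $A_\infty$, there is at
most one arrow into or out of a given module whose other end has a given quasi-length. So $Y'$ also
has stabiliser $I$, and the space of irreducible maps $Y'\to Y$ is one-dimensional.
Composition with $E\to X$ identifies $\mu_{Y'}(E)$ with the tensor product of this
space and $\mu_Y(X)$. Hence $\mu_{Y'}(E)$ is simple and projective. So exactly one
indecomposable summand $X'$ of $E$ has $\mu_{Y'}(X')\ne0$, and it is tight over $Y'$.
Different choices of $Y'$ are not conjugate, so they give different summands.

Any other non-projective summand $X''$ of $E$ would be projective on restriction to $N$.
Since the identity of $X$ is a transfer from $N$, the irreducible map $X''\to X$ would be
stably zero, which is absurd. So the predecessors of $X$ correspond bijectively to those
of $Y$. Tightness is also preserved by $\Omega^{\pm1}$. It therefore spreads through both
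components, and induces a locally bijective map of trees $A_\infty\to A_\infty$. Such a map is the identity.
\end{proof}

\begin{proposition}\label{pr:normal}
Let $S$ be a simple $kG$-module and $V$ a simple summand of $S{\downarrow}_N$.
\begin{enumerate}[\rm (1)]
\item If $p\nmid|G:N|$ and one of $S$, $V$ lies in a wild block, then both do, and they have the
same quasi-length.
\item If $S$ lies in a wild block and has quasi-length $n\ge2$, then either $V$ is
projective, or it lies in a wild block and has quasi-length $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), the two blocks have a common defect group and $S$ is tight over $V$, so Lemma~\ref{le:tight} applies.

For (2), assume that $V$ is not projective, and let $b$ be its block. Let $T$ be one of the
modules of Theorem~\ref{th:tree}, and let $W$ be a simple summand of $T{\downarrow}_N$ in $b$.
As $b$ has positive defect, $P_T/J(kN)P_T$ is a proper quotient of $P_T$. Since $c_{T,T}=2$, it
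contains $T$ only once. By Clifford theory, this quotient corresponds to the projective cover of the simple
module $\mu_W(T)$ for a twisted group algebra. That algebra is symmetric, so $\mu_W(T)$ is
projective. Thus $T$ is tight over $W$, and by Lemma~\ref{le:tight} it is enough to show that $b$ is wild.

We use induction on $|G:N|$. By the Fong--Reynolds theorem we may assume that $b$ is $G$-stable,
and by passing through an intermediate normal subgroup we may assume that $G/N$ is simple.
Choose a vertex $R$ of $T$ and a defect group $D$ as in Theorem~\ref{th:vertex}. Then
$D_0=D\cap N$ is a defect group of $b$, and it contains $R$. By Theorem~\ref{th:vertex}, $D_0$
is not cyclic. Suppose that $b$ is tame. Then $p=2$ and $D\ne D_0$, so $G/N$ has even order.

If $|G:N|=2$, then tightness forces $W$ to have stabiliser $N$. So $T$ and $P_T$ are induced from $W$ and $P_W$. For $g\notin N$,
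Theorem~\ref{th:tame} gives $c_{T,T}=c_{W,W}+c_{W,W^g}\ge3$, a contradiction.

So $G/N$ is non-abelian simple. Choose a maximal $b$-Brauer pair $(D_0,e)$ normalised by $D$, and let
$H=N_G(D_0,e)$. Then $G=NH$ by the Frattini argument. Since $\mathrm{Aut}(D_0)$ is solvable, we have
$H=(H\cap N)C_H(D_0)$. So the image of $H$ in $\mathrm{Out}(D_0)$ is the inertial
quotient of $b$, which has odd order. Hence $D=D_0C_D(D_0)\le D_0C_D(R)=D_0$, again a contradiction.
\end{proof}

By Theorem~\ref{th:tree}, a wild block with a simple module of quasi-length $n\ge2$ has at least two simple
modules. Taking $N=O_p(G)$ in (2), we recover the result of \cite{Kaw} that $O_p(G)=1$ in this situation.

\begin{theorem}\label{th:reduction}
Suppose that a wild block $B$ of $kG$ has a simple module $S$ of quasi-length $n\ge2$.
Then so does a wild block of a quasi-simple group $L$ with cyclic centre of order prime to $p$, such that
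$L/Z(L)$ is involved in $G$. If $B$ is principal, we can take $L$ to be a composition factor of~$G$.
\end{theorem}
\begin{proof}
We use induction on $|G:Z(G)|$ and then on $|G|$. Note that $Z(G)$ is a $p'$-group. Let $N$ be a proper non-central normal
subgroup. If $S{\downarrow}_N$ is not projective, we replace $G$ by $N$, using
Proposition~\ref{pr:normal}. Otherwise $S$ is also projective on $NZ(G)$. By Fong's
reductions, $B$ is then Morita equivalent to a block of a central $p'$-extension of a subgroup of
$G/NZ(G)$, and induction applies. So we may assume that all proper normal subgroups are central.
As $G$ is not abelian, it is quasi-simple. We factor out the part of the centre that acts trivially on $S$.

If $B$ is principal, let $N$ be the smallest term of a composition series on which $S$ is not projective.
The next smaller term has a simple projective module in its principal block. So it is a $p'$-group, and acts
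trivially on the principal block of $N$. Now apply Proposition~\ref{pr:normal} repeatedly to descend to $N$.
\end{proof}

\section{Groups of Lie type}\label{se:Lie}

Let $\bG$ be a connected reductive group in characteristic different from $p$, with
Steinberg map $F$ and dual group $\bG^*$. Put $G=\bG^F$, and let $Z$ be the Sylow $p$-subgroup of
$Z(\bG)^F$. We regard characters of $G/Z$ as characters of $G$. Our general reference is \cite{GM}, and
we count ${}^3D_4$ as an exceptional type. All tori below are $F$-stable. The characters of a block lie in series $\cE(G,st)$, where $s\in\bG^{*F}$ is a fixed
semisimple $p'$-element and $t$ runs over the $p$-elements centralising $s$. We say that the block \emph{belongs to} $s$.

For a maximal torus $\bT$ of $\bG^*$, an element $x\in\bT^F$ and a class function $\psi$ on $G$, put
\[ \psi[\bT,x]=\langle\psi,R_\bT^\bG(x)\rangle. \]
If $\psi(1)\ne0$, then some $\psi[\bT,x]$ is non-zero. Let $A(\bT)$ be the group of those $p$-elements of $\bT^F$ for which the
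corresponding character of the dual torus is trivial on $Z$. It contains every
$p$-element of $\bT^F$ that is a product of unipotent elements of $\bG^{*F}$. It also contains the $p$-part of
$x\in\bT^F$ whenever $\cE(G,x)$ contains a character of $G/Z$.

We use three facts about unipotent characters.
\begin{enumerate}[\rm (U1)]
\item Let $\chi\in\cE(G,x)$ and $\bC=C^\circ_{\bG^*}(x)$. There is an orbit $\cO$ of
$C_{\bG^*}(x)^F$ on the unipotent characters of $\bC^F$ such that
$\chi[\bT,x]=\pm\sum_{\rho\in\cO}\langle\rho,R_\bT^\bC1\rangle$ for all $\bT\le\bC$, with a sign
depending only on $x$ \cite[Proposition~5.1]{Lus}.
\item The degree polynomial of a combination $\upsilon$ of unipotent characters of $\bC^F$ is a linear
combination of the degree polynomials of those $R_\bT^\bC1$ with $\langle\upsilon,R_\bT^\bC1\rangle\ne0$.
So if it is non-zero, there is such a $\bT$. If the cyclotomic polynomial $\Phi_d$ divides it $j$ fewer times
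than it divides the order polynomial of $\bC$, we can choose $\bT$ with order polynomial divisible by $\Phi_d^j$.
\item Let $\upsilon$ be a non-zero sum of unipotent characters, and let $\bL$ be a split Levi
subgroup of $\bC$, minimal such that $\lambda={}^*R_\bL^\bC\upsilon\ne0$. Then $\lambda$ is a sum
of cuspidal unipotent characters, and $\langle\upsilon,R_\bT^\bC1\rangle=\langle\lambda,R_\bT^\bL1\rangle$ for $\bT\le\bL$.
A simple group of classical type has at most one cuspidal unipotent character. If it has one, its degree polynomial is prime to
$\Phi_2$, and the order polynomial is divisible by $\Phi_2^r$, where $r$ is the rank \cite[\S\S13.7, 13.8]{Car}.
By (U2), this character then occurs in $R_\bT1$ for a torus $\bT$ on whose roots $F$ acts as $-q$.
\end{enumerate}

\begin{lemma}\label{le:shift}
If $\psi$ is an integer combination of projective characters of $G/Z$, then
$\psi[\bT,xa]=\psi[\bT,x]$ for all $a\in A(\bT)$.
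\end{lemma}
\begin{proof}
The function $\psi$ is supported on elements whose $p$-part lies in $Z$. On these, $R_\bT^\bG(xa)$ and
$R_\bT^\bG(x)$ agree, by the character formula.
\end{proof}

\begin{lemma}\label{le:edge}
Let $\Psi=\chi+\chi'$ be a projective character of $G/Z$, with $\chi$, $\chi'$ irreducible and in a block belonging to
$s$. Put $\bC=C^\circ_{\bG^*}(s)$, and $f(\bT)=\Psi[\bT,s]$ for $\bT\le\bC$.
\begin{enumerate}[\rm (1)]
\item One of $\chi$, $\chi'$ lies in $\cE(G,s)$. So $f(\bT)=\pm\langle\upsilon,R_\bT^\bC1\rangle$
for a fixed non-zero sum $\upsilon$ of unipotent characters of $\bC^F$.
\item If $f(\bT)\ne0$ and $1\ne a\in A(\bT)$, then exactly one of $\chi$, $\chi'$ lies in $\cE(G,sa)$.
In particular, all non-trivial elements of $A(\bT)$ are conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
Some $\Psi[\bT,st]$ is non-zero, and then so is $\Psi[\bT,s]$, by Lemma~\ref{le:shift}.
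With (U1), this gives (1). In (2) we have $\Psi[\bT,sa]\ne0$, and $sa$ is not conjugate to $s$.
\end{proof}

Recall that $s$ is \emph{isolated} if $C^\circ_{\bG^*}(s)$ lies in no proper Levi subgroup.

\begin{lemma}\label{le:isolated}
Let $\bG$ be simple and simply connected, let $F$ be a Frobenius map, and assume that $p=2$ or that $\bG$ has type $A$.
Suppose that a wild block of $G/Z$, belonging to a non-isolated element $s$, has a simple module of quasi-length $n\ge2$.
Then a simple module of quasi-length $n$ also occurs in a wild block when $\bG$ is replaced by
some simple, simply connected group of smaller dimension and the same characteristic. It has type $A$ if $\bG$ does.
\end{lemma}
\begin{proof}
The component group of $C_{\bG^*}(s)$ is a $p'$-group, and under our assumptions it is cyclic.
By \cite[Theorem~1.1]{BDR}, the blocks of $G$ belonging to $s$ are Morita equivalent to blocks of a group
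containing $L=\bL^F$ as a normal subgroup of $p'$-index, for some proper Levi subgroup $\bL$. The left and right
actions of $Z$ on the bimodule agree, so the equivalence passes to the quotients by $Z$.
By Proposition~\ref{pr:normal}, a wild block of $L/Z$ has a simple module $V$ of quasi-length $n$.

Let $K=[\bL,\bL]^F$, and let $\bar K$ be its image in $L/Z$. If $V$ were projective on $\bar K$, its block would be Morita
equivalent to a block of a twisted group algebra of an abelian group, and so would have only
one simple module. So Proposition~\ref{pr:normal} takes us down to $\bar K$, and $O_p(\bar K)=1$.
Now $K$ is a direct product of groups $H_j$, each the group of rational points of a simple, simply
connected group. Hence $\bar K$ is the direct product of the groups $H_j/O_p(Z(H_j))$. The module $V$ is non-projective on
one of these factors, and we apply Proposition~\ref{pr:normal} once more.
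\end{proof}

\section{Characteristic two}

\begin{proposition}\label{pr:Lie2}
Let $p=2$, and let $\bG$ be simple and simply connected in odd characteristic. Then
every simple module in a wild block of $G/Z$ has quasi-length one.
\end{proposition}
\begin{proof}
The Ree groups have self-centralising Sylow $2$-subgroups isomorphic to $C_2^3$. So only their principal blocks are
wild, and Theorem~\ref{th:known} applies. In type $A_1$ there are no wild blocks. For the remaining types,
take a counterexample with $\dim\bG$ minimal. By Lemma~\ref{le:isolated}, the block belongs to an
isolated element $s$. By Theorem~\ref{th:tree}, it has a projective character $\Psi=\chi+\chi'$. We use the notation of
Lemma~\ref{le:edge}, and choose $\bL\le\bC$ and $\lambda$ for $\upsilon$ as in (U3).\smallskip

\textbf{Claim.} \emph{Let $\bH$ be a simple factor of $\bC$, not of type $A_1$, and let $d$ be the length of its $F$-orbit. If
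$\langle U_\alpha,U_{-\alpha}\rangle$ is $F^d$-stable for some long root $\alpha$ of $\bH$ with
respect to $\bT$, then $f(\bT)=0$.}\smallskip

Some root of $\bH$ has pairing $1$ with $\alpha^\vee$. So $\langle U_\alpha,U_{-\alpha}\rangle\cong\SL_2$, and
$\alpha^\vee(-1)$ is not central in $\bH$. Let $\bK$ be the product of the $d$ images of this subgroup under powers of $F$.
Then $\bK^F$ contains a diagonal copy $K$ of $\SL_2(q^d)$, whose central involution $a$ lies in $A(\bT)$.
Suppose that $f(\bT)\ne0$. By Lemma~\ref{le:edge}, we may assume that $\chi'\in\cE(G,sa)$ and $\chi\in\cE(G,s)$.

Since $\alpha$ is long, the only roots of $\bH$ having even pairing with $\alpha^\vee$ are $\pm\alpha$ and those
orthogonal to $\alpha$. So $\bK$ is normal in $C^\circ_{\bG^*}(sa)$, and this group is a central product $\bK\bK'$.
Let $\cO$ be the orbit attached to $\chi'$ in (U1). Each $\rho\in\cO$ has the form $\rho_1\otimes\rho_2$, where $\rho_1$ is the trivial
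or the Steinberg character of $\bK^F$. Choose a maximal torus $\bS$ of $\bK$ such that the cyclic group $\bS\cap K$ has order divisible
by $4$. We have $\langle\rho_1,R_\bS1\rangle=1$ for the trivial character, and
$\langle\rho_1,R_\bS1\rangle=\varepsilon=\pm1$ for the Steinberg character. The members of $\cO$ all have the same degree polynomial $\delta(X)$. So
$\sum_{\rho\in\cO}\langle\rho_1,R_\bS1\rangle\rho_2$ has degree polynomial
\[ \delta(X)\,(n_1+\varepsilon n_2X^{-d}),\qquad n_1+n_2=|\cO|, \]
which is non-zero. By (U2), there is a maximal torus $\bT'$ of $\bK'$ with $\chi'[\bS\bT',sa]\ne0$. By
Lemma~\ref{le:shift}, $f(\bS\bT')\ne0$. But $A(\bS\bT')$ contains elements of orders $2$ and $4$, contradicting
Lemma~\ref{le:edge}. This proves the claim.\smallskip

\textbf{Case~1:} $\bC$ has a simple factor $\bH$, not of type $A_1$, such that $\bL\cap\bH$ has no factor of exceptional type.\\
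By (U3), $\lambda=\lambda_1\otimes\lambda_2$, where $\lambda_1$ is the unique cuspidal unipotent character of the part of
$\bL$ lying in the $F$-orbit of $\bH$. If $\bL\cap\bH$ is a torus, it is maximally split, and the highest root of $\bH$ is stable under $F^d$.
Otherwise, by the classification of cuspidal unipotent characters, $\bL\cap\bH$ has a single simple factor, which contains long roots
of $\bH$. By (U3), $\lambda_1$ is then not orthogonal to $R_{\bT_1}1$ for a torus $\bT_1$ such that $F^d$ acts as $-q^d$ on the roots of this factor.
In both situations we extend the torus to the other factors so that $\lambda_2$ also has non-zero multiplicity.
The resulting torus $\bT$ has $f(\bT)\ne0$, contrary to the claim.

If $s\ne1$, then since $s$ is isolated of odd order, $\bC$ has type $A_2$, $A_2^2$, $A_2^3$, $A_5A_2$, $A_8$, $E_6A_2$ or $A_4^2$, and
we are in Case~1. So from now on $s=1$, and both $\bC=\bG^*$ and $\bL$ have exceptional type.\smallskip

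\textbf{Case~2:} $\bL\ne\bG^*$.\\
If $\bG$ has type $E_8$, then $\bL$ has type $E_6$ or $E_7$. For every maximal torus of $\bL$, the roots orthogonal to the
roots of $\bL$ are $F$-stable, and such roots exist. By the claim, $f$ vanishes on all these tori, contradicting (U2).
Otherwise $\bG$ has type $E_7$, and a constituent of $\Psi$ lies in the Harish-Chandra series of $E_6[\theta^{\pm1}]$. By
Enguehard~\cite[\S3.2]{Eng} (see also \cite{Mac}), its block in $G/Z$ has dihedral defect groups, so it is not wild.\smallskip

\textbf{Case~3:} $\bL=\bG^*$.\\
Now $\upsilon$ is a sum of one or two cuspidal unipotent characters, and we use the tables in \cite[\S13.9]{Car}.
In type $E_7$, the two cuspidal unipotent characters have the same degree polynomial, which is prime to $\Phi_2$. By (U2), $f(\bT)\ne0$ for the torus of order $(q+1)^7$,
contrary to the claim. In the other types we have $Z=1$.

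Suppose that $\chi'\in\cE(G,t)$ with $t\ne1$. Then $\chi'[\bT,t]=f(\bT)$ for all $\bT\le C^\circ_{\bG^*}(t)$, and
$t$ is an involution by Lemma~\ref{le:edge}. As $\upsilon$ is cuspidal, $f$ vanishes on all tori contained in proper split Levi subgroups.
By (U1)--(U3), $C^\circ_{\bG^*}(t)$ must have a cuspidal unipotent character. But its root system has type
$A_1^2$, $A_1^4$, $B_4$, $C_3A_1$, $A_5A_1$, $D_5$, $D_8$ or $E_7A_1$, and no rational form of these has one.

So $\chi$ and $\chi'$ are both unipotent, and by Lemma~\ref{le:edge}, $f(\bT)=0$ whenever $|\bT^F|$ is even.
By (U2), the degree polynomial of $\upsilon$ contains $\Phi_2$ and $\Phi_4$ as often as the order polynomial does.
Each cuspidal unipotent character has a degree polynomial of the form
\[ c\,X^a\,\Phi_1^r\,\Phi_2^j\prod_{d\ge3}\Phi_d^{m_d},\qquad c>0, \]
where $a$ and $r$ depend only on $G$. So the leading terms at $X=-1$ cannot cancel, and both $\chi$ and $\chi'$
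contain the full power of $\Phi_2$. The cuspidal unipotent characters with this property have $2$-defect zero, except for
$F_4[\pm i]$ and $E_8[\pm i]$. Hence $\chi$ and $\chi'$ form one of these two pairs. But then they have the same degree
polynomial, and it is prime to $\Phi_4$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $L$ be as in Theorem~\ref{th:reduction}, so that $Z(L)$ is cyclic of odd order. The groups $3.A_6$ and $3.A_7$
have dihedral Sylow $2$-subgroups. The alternating groups and the groups of Lie type in characteristic two are excluded by
Theorem~\ref{th:known}. If $L/Z(L)$ is of Lie type in odd characteristic, then by the list of Schur multipliers, $L$ is
either $3.A_6$, or as in (2), or a quotient of one of the groups in Proposition~\ref{pr:Lie2} by a central subgroup of odd order.
Only the groups in (1) and (2) remain. For principal blocks, $L$ can be taken to be a composition factor of $G$.
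\end{proof}

\section{Odd characteristic}

The proof of Theorem~\ref{th:bound} needs a lemma on reflection groups. For a tuple $\nu$ of
partitions, let $R(\nu)$ be the set of tuples obtained from $\nu$ by removing one box. Any two distinct
members of $R(\nu)$ have union $\nu$. A non-empty tuple $\kappa$ satisfies $R(\nu)=\{\kappa\}$ for at most two
tuples $\nu$. Both statements remain true if one of the components is required to be a strict partition.

\begin{lemma}\label{le:32}
Let $W$ be $S_w$, $G(m,1,w)$ or $G(m,2,w)$ with $w\ge2$, and let $W'$ be the subgroup obtained by replacing $w$ by $w-1$.
Then at most $32$ irreducible characters of $W$ have the same restriction to $W'$.
\end{lemma}
\begin{proof}
Put $K=G(m,1,w)$ and $K'=G(m,1,w-1)$, with $m=1$ for $S_w$. The irreducible characters of $K$ are labelled by $m$-tuples of partitions.
Let $\sigma$ rotate the components by $m/2$ places if $W\ne K$, and let $\sigma$ be the identity otherwise. If $\varphi$ is an irreducible character of $W$,
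the constituents of $\varphi{\uparrow}^K$ are labelled by a set $\{\nu,\nu^\sigma\}$, and each $\nu$ arises from at most two characters $\varphi$.
Since $K=WK'$, Mackey's formula and the branching rule show that $\varphi{\downarrow}_{W'}$ determines $R=R(\nu)\cup R(\nu^\sigma)$.

Suppose that $\mu\notin\{\nu,\nu^\sigma\}$ gives the same set $R$. Each of $R(\nu)$ and $R(\nu^\sigma)$ meets $R(\mu)$ in at most one
element, so $|R(\mu)|\le2$. By symmetry $|R(\nu)|\le2$, and so $|R|\le4$. This leaves at most $6$ choices for $\mu$ with $|R(\mu)|=2$, and at
most $8$ with $|R(\mu)|=1$. Together with $\nu$ and $\nu^\sigma$, there are at most $16$ labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
By the last statement of Theorem~\ref{th:tree}, it is enough to bound the quasi-length $n\ge2$ of a simple module
in a wild block. By Theorem~\ref{th:reduction}, we may assume that the group is quasi-simple with centre of order prime to $p$.
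As $n$ is at most the number of simple modules, we may ignore any finite set of groups. This disposes of the sporadic groups, the Tits group and the exceptional
covers, and by the proof of Theorem~\ref{th:two} it disposes of $p=2$. Defining characteristic is covered by Theorem~\ref{th:known}.

So $p$ is odd, and it remains to treat the alternating groups and their double covers, and the groups $G/Z$ of Section~\ref{se:Lie} with $\bG$ simple and simply connected.
In each case, $\cX$ is the set of $n$ characters given by Theorem~\ref{th:tree}.\smallskip

\textbf{Case~1:} Alternating groups and their double covers.\\
By Proposition~\ref{pr:normal}\,(1), we may replace the group by $S_m$ or a double cover of $S_m$. The characters in the block are labelled by partitions, or by strict partitions, with a common
$p$-core or $p$-bar core, and each label belongs to at most two characters. The weight is at least two, as the defect groups are not cyclic.
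We identify a label with its $p$-quotient or $p$-bar quotient $\nu$. Removing a $p$-hook or a $p$-bar then amounts to removing a box from $\nu$; see \cite{Ols}.

Let $c$ be a $p$-cycle, and let $g$ run through the elements moving only the other $m-p$ points. In the spin case, we take $c$ and $g$ to have odd order.
If $\chi$ has label $\nu$, then by the Murnaghan--Nakayama rule or Morris's rule, $g\mapsto\chi(cg)$ is a linear combination of the characters labelled by
$R(\nu)$, with all coefficients non-zero. Characters with different labels are linearly independent on these elements $g$. Since $cg$ is
$p$-singular, \eqref{eq:pm} shows that $R(\nu)$ is the same for all $\chi\in\cX$. So there are at most two labels, and $n\le4$.\smallskip

\textbf{Case~2:} $\bG$ has rank at most $8$.\\
Let the block belong to $s$, and suppose that some $\chi\in\cX$ lies in $\cE(G,st)$ with $t\ne1$. Choose $\bT$ with $\chi[\bT,st]\ne0$.
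For $\chi'\in\cX$, \eqref{eq:pm} and Lemma~\ref{le:shift} give
\[ \chi[\bT,st]\pm\chi'[\bT,st]=\pm\chi'[\bT,s]. \]
So $\chi'$ lies in $\cE(G,s)$ or in $\cE(G,st)$. Thus $\cX$ always lies in the union of two Lusztig series. By Jordan decomposition,
the size of a Lusztig series is bounded in terms of the rank.\smallskip

\textbf{Case~3:} $\bG$ is classical and $Z=1$.\\
Under a regular embedding $\bG\to\tilde\bG$, the group $G$ becomes a normal subgroup of $p'$-index in $\tilde G/\tilde Z$. Here
$\tilde Z$ is the Sylow $p$-subgroup of the centre of $\tilde G$, and it is a direct factor of $\tilde G$. By Proposition~\ref{pr:normal}\,(1), we may replace
$\bG$ by $\tilde\bG$, and we drop the tildes. Then $\bC=C_{\bG^*}(s)$ is connected. By Geck and Hiss~\cite{GH}, $\cE(G,s)$ is a basic set for the blocks belonging to $s$.
So the $n-1$ projective characters of Theorem~\ref{th:tree} remain linearly independent after projection onto $\cE(G,s)$. It is therefore enough to show that
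$|\cX\cap\cE(G,s)|\le32$.

Let $\chi,\chi'\in\cX\cap\cE(G,s)$ correspond to the unipotent characters $\rho,\rho'$ of $\bC^F$, and let $\psi=\chi\pm\chi'$ be as in \eqref{eq:pm}.
Let $e$ be the order of $q$ modulo $p$. Suppose that $\bM$ is an $e$-split Levi subgroup of $\bC$, and that the Sylow $\Phi_e$-torus of its centre is not central in $\bG^*$.
The centraliser of this torus in $\bG^*$ is dual to a Levi subgroup $\bM_1$ of $\bG$, and $\bM_1^F$ has a central $p$-element $u\notin Z$. The function ${}^*R_{\bM_1}^\bG\psi$ is invariant under
translation by $u$, because its constituents lie in series labelled by $p'$-elements. By the character formula, it vanishes on all elements whose $p$-part is not in $Z$. Hence it is zero.
In classical groups with connected centre, Jordan decomposition commutes with Lusztig induction \cite[Theorem~4.7.2]{GM}. So
\begin{equation}\label{eq:res}
{}^*R_\bM^\bC(\rho\pm\rho')=0.
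\end{equation}
If $\bM=\bC$ is allowed here, then $\chi=\chi'$ and we are done. So assume that it is not. In any event, \eqref{eq:res} holds for all proper $e$-split Levi subgroups $\bM$ of $\bC$.

Let $(\bL,\lambda)$ be the $e$-cuspidal pair of $\bC$ below $\rho$, and let $W=W_\bC(\bL,\lambda)$. This reflection group is a direct product of groups $S_w$, $G(m,1,w)$ and $G(m,2,w)$
\cite[\S3]{BMM}. If its rank is at most one, then the block has weight at most one, and its defect groups are cyclic modulo $Z$; see
\cite{FS82,FS89}, and \cite[Theorem~4.1, Lemma~4.16]{CE} in general. So the rank is at least two. Taking $\bM=\bL$ in \eqref{eq:res} shows that $\rho'$ also lies above $(\bL,\lambda)$.

By \cite[Theorem~3.2]{BMM}, the unipotent characters above $(\bL,\lambda)$ correspond, up to signs, to the irreducible characters of $W$, in such a way that ${}^*R_\bM^\bC$ corresponds to restriction to the
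parabolic subgroup $W_\bM(\bL,\lambda)$. By \eqref{eq:res}, the characters of $W$ corresponding to $\rho$ and $\rho'$ agree on all proper parabolic subgroups. If $W$ has at least two
non-trivial factors, they are equal. Otherwise Lemma~\ref{le:32} applies. Hence $n\le33$.\smallskip

\textbf{Case~4:} $\bG$ has rank at least $9$ and $Z\ne1$.\\
As $p$ is odd, $G=\SL_m(q)$ with $p\mid q-1$ or $G=\mathrm{SU}_m(q)$ with $p\mid q+1$, and $m\ge10$. If $s\ne1$, it is not isolated, and by Lemma~\ref{le:isolated} we can
pass to a smaller group of type $A$. Repeating this, we arrive at Case~2 or Case~3, or at the present case with $s=1$. We show that this last situation does not occur.

Apply Lemma~\ref{le:edge} to an edge of the tree. By (U3), $f(\bT)\ne0$ for a torus $\bT$ whose rational points are the image of $\mathrm{GL}_1(q)^m$ in the linear case, and of
$\mathrm{GU}_1(q)^i\times\mathrm{GL}_1(q^2)^j$ with $i+2j=m$ in the unitary case. Since $m\ge10$, there are four factors of the same kind, each acting on a space of dimension $h\le2$.
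Let $\omega$ be a primitive $p$th root of unity in the defining characteristic. On these four factors, the scalars $(\omega,\omega^{-1},1,1)$ and $(\omega,\omega,\omega^{-1},\omega^{-1})$ define matrices of determinant one, and
so two non-trivial elements of $A(\bT)$. Their eigenvalues have multiplicities $h,h,m-2h$ and $2h,2h,m-4h$. So they are not conjugate in $\mathrm{PGL}_m$, contradicting Lemma~\ref{le:edge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D.~Benson and B.~Sambale, \emph{Finite dimensional algebras not arising as blocks of group algebras}, arXiv:2301.10537.

\bibitem{BU} C.~Bessenrodt and K.~Uno, \emph{Character relations and simple modules in the Auslander--Reiten graph of the symmetric and alternating groups and their covering groups}, Algebr. Represent. Theory \textbf{4} (2001), 445--468.

\bibitem{BDR} C.~Bonnaf\'e, J.-F.~Dat and R.~Rouquier, \emph{Derived categories and Deligne--Lusztig varieties II}, Ann. of Math. \textbf{185} (2017), 609--670.

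\bibitem{BMM} M.~Brou\'e, G.~Malle and J.~Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque \textbf{212} (1993), 7--92.

\bibitem{CE} M.~Cabanes and M.~Enguehard, \emph{On blocks of finite reductive groups and twisted induction}, Adv. Math. \textbf{145} (1999), 189--229.

\bibitem{Car} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{Eng} M.~Enguehard, \emph{Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais}, J. Algebra \textbf{230} (2000), 334--377.

\bibitem{Erd77} K.~Erdmann, \emph{Blocks and simple modules with cyclic vertices}, Bull. London Math. Soc. \textbf{9} (1977), 216--218.

\bibitem{Erd90} K.~Erdmann, \emph{Blocks of tame representation type and related algebras}, Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{Erd95} K.~Erdmann, \emph{On Auslander--Reiten components for group algebras}, J. Pure Appl. Algebra \textbf{104} (1995), 149--160.

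\bibitem{FS82} P.~Fong and B.~Srinivasan, \emph{The blocks of finite general linear and unitary groups}, Invent. Math. \textbf{69} (1982), 109--153.

\bibitem{FS89} P.~Fong and B.~Srinivasan, \emph{The blocks of finite classical groups}, J. Reine Angew. Math. \textbf{396} (1989), 122--191.

\bibitem{GH} M.~Geck and G.~Hiss, \emph{Basic sets of Brauer characters of finite groups of Lie type}, J. Reine Angew. Math. \textbf{418} (1991), 173--188.

\bibitem{GM} M.~Geck and G.~Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem{Kaw} S.~Kawata, \emph{On Auslander--Reiten components and simple modules for finite group algebras}, Osaka J. Math. \textbf{34} (1997), 681--688.

\bibitem{KMU00} S.~Kawata, G.~O.~Michler and K.~Uno, \emph{On simple modules in the Auslander--Reiten components of finite groups}, Math. Z. \textbf{234} (2000), 375--398.

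\bibitem{KMU01} S.~Kawata, G.~O.~Michler and K.~Uno, \emph{On Auslander--Reiten components and simple modules for finite groups of Lie type}, Osaka J. Math. \textbf{38} (2001), 21--26.

\bibitem{Kn} R.~Kn\"orr, \emph{On the vertices of irreducible modules}, Ann. of Math. \textbf{110} (1979), 487--499.

\bibitem{KL} S.~Koshitani and C.~Lassueur, \emph{Simple modules in the Auslander--Reiten quiver of principal blocks with abelian defect groups}, Nagoya Math. J., arXiv:1702.05440.

\bibitem{KM} S.~Koshitani and J.~M\"uller, \emph{The projective cover of the trivial representation for a finite group of Lie type in defining characteristic}, arXiv:1609.08070.

\bibitem{LM} F.~L\"ubeck and G.~Malle, \emph{A Murnaghan--Nakayama rule for values of unipotent characters in classical groups}, Represent. Theory \textbf{20} (2016), 139--161, and its correction.

\bibitem{Lus} G.~Lusztig, \emph{On the representations of reductive groups with disconnected centre}, Ast\'erisque \textbf{168} (1988), 157--166.

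\bibitem{Mac} N.~Macgregor, \emph{Morita equivalence classes of tame blocks of finite groups}, arXiv:2106.13056.

\bibitem{Ols} J.~B.~Olsson, \emph{Combinatorics and representations of finite groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen 20, 1993.

\bibitem{Rie} C.~Riedtmann, \emph{Representation-finite selfinjective algebras of class $A_n$}, Lecture Notes in Math. 832, Springer, 1980, 449--520.

\bibitem{Uno} K.~Uno, \emph{Relative projectivity and extendibility of Auslander--Reiten sequences}, Osaka J. Math. \textbf{25} (1988), 499--518.

\end{thebibliography}
\end{document}
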